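\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newcommand{\TT}{\mathcal{T}}

\title{A short proof of the extremal theorem for tangent, touching and separated triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi, Mubayi, O'Neill and Verstra\"ete bounded the number of triangles on $n$ points in the plane when no two are tangent, no two are touching, or no two are separated. We give a short, self-contained proof of their theorem, both for points in general position and for points in convex position. One observation about the angles of a quadrilateral replaces the geometric case analyses of the original proof, as well as its use of Valtr's theorem on avoiding segments. It also makes the error term for separated triangles explicit.
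\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, no three on a line, and let $\TT$ be a family of closed triangles whose vertices belong to $P$. We call $\TT$ an \emph{$n$-point triangle system}, and we call it \emph{convex} if $P$ is in convex position. Three configurations of two triangles are considered here. Two triangles are \emph{tangent}, or form $D_1$, if they have a common side and lie on opposite sides of it. They are \emph{touching}, or form $S_1$, if their only common point is a shared vertex. They are \emph{separated}, or form $M_1$, if they are disjoint. A system is \emph{$F$-free} if no two of its triangles form $F$.

\subsection{Intersecting triangle systems.}

Hopf and Pannwitz~\cite{HP} showed that $n$ points span at most $n$ pairwise intersecting segments. The corresponding questions for triangles in convex position were studied by Bra{\ss}~\cite{Brass} and by Aronov, Dujmovi\'c, Morin, Ooms and da Silveira~\cite{ADMOS}. Frankl, Holmsen and Kupavskii~\cite{FHK} proved that the largest convex system in which any two triangles have a common interior point has size
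\[
\Delta(n)=\begin{cases} n(n^2-1)/24 & \text{if $n$ is odd,}\\ n(n^2-4)/24 & \text{if $n$ is even.}\end{cases}
\]
They asked about point sets that are not convex, and about triangles that are allowed to meet only on their boundaries. F\"uredi, Mubayi, O'Neill and Verstra\"ete~\cite{FMOV} answered both questions with the following theorem.

\begin{thm}\label{main}
Let $n\ge 3$ and let $\TT$ be an $n$-point triangle system.
\begin{enumerate}
\item[\rm (a)] If $\TT$ is $D_1$-free, then $|\TT|\le\Delta(n)$.
\item[\rm (b)] If $\TT$ is $S_1$-free, then $|\TT|\le\Delta(n)+\lfloor \frac n2\rfloor\lfloor\frac{n-2}2\rfloor$.
\item[\rm (c)] If $\TT$ is $M_1$-free, then $|\TT|\le\Delta(n)+2n(n-1)$.
\item[\rm (d)] If $\TT$ is $M_1$-free and convex, then $|\TT|\le\Delta(n)+\frac{n(n-3)}2$.
\end{enumerate}
For every $n\ge3$, each of the bounds in {\rm (a)}, {\rm (b)} and {\rm (d)} is attained by a convex system.
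\end{thm}

In particular, the largest $M_1$-free system has size $\Delta(n)+\Theta(n^2)$, and a system whose triangles pairwise share interior points has size at most $\Delta(n)$. Thus Theorem~\ref{main} contains Theorems~1, 2 and~3 of~\cite{FMOV}. It is slightly stronger in (c), where~\cite{FMOV} has an unspecified constant in the quadratic term.

\subsection{The two proofs.}

Part (a) is proved in~\cite{FMOV} by a short tournament argument, which we keep. We also keep the plan for (b) and (c): form the graph $G$ of segments that have triangles of $\TT$ on both sides, and discard the triangles on one side of each of its edges. The difficulty is to discard few triangles. Our new ingredient is Lemma~\ref{tail}, which assigns to each edge of $G$ an endpoint called its \emph{tail}.

For (b), the proof in~\cite{FMOV} examines the regions cut out by three lines to show that $G$ is a star forest. It then treats stars with two edges and larger stars by different arguments, and ends with a case distinction on $n$. Here the star forest comes from the fact that tails have degree one, and a single count handles all stars.

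For (c), the proof in~\cite{FMOV} uses a second case analysis of three lines to exclude three pairwise avoiding edges from the link of a vertex in $G$. It then applies a theorem of Valtr~\cite{Valtr}. Here the relevant part of the link is bounded directly, by marking one outgoing and one incoming edge at each point. The marking is modelled on Perles's proof of the Hopf--Pannwitz theorem (see~\cite{Pach}).

Part (d) is proved in~\cite{FMOV} by an exchange argument, with a remark that $G$ could be used instead. We follow that remark, and the proof takes a few lines. No outside result is needed anywhere.

\subsection{Organization.}

Section~\ref{sec:con} gives the lower bounds. Section~\ref{sec:D} proves (a) and the lemma on tails. Section~\ref{sec:S} proves (b), and Section~\ref{sec:M} proves (c) and (d). Section~\ref{sec:rem} contains two remarks.

\subsection{Notation.}

We write $xy$ for a segment, $\ell(xy)$ for its line, and $xyz$ for a triangle. Angles $\angle xyz$ lie between $0$ and $\pi$. The vertices of a regular $n$-gon, in cyclic order and with indices modulo $n$, form the set $\Omega_n=\{v_0,\dots,v_{n-1}\}$. In a convex system, whether two triangles form $D_1$, $S_1$ or $M_1$ depends only on the cyclic order of the points, so we may take $P=\Omega_n$.

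\section{Constructions}\label{sec:con}

We begin with the classical count of cyclic triangles in a tournament~\cite{KB}.

\begin{lemma}\label{tour}
A tournament on $n$ vertices has at most $\Delta(n)$ cyclic triangles, with equality if any two outdegrees differ by at most one.
\end{lemma}

\begin{proof}
A triple that is not cyclic has exactly one vertex sending edges to the other two. So if the outdegrees are $d_1,\dots,d_n$, there are $\binom n3-\sum_i\binom{d_i}2$ cyclic triangles. Since $\sum_i d_i=\binom n2$, this is largest when the $d_i$ are as equal as possible. The sum $\sum_i\binom{d_i}2$ is then $n(n-1)(n-3)/8$ for odd $n$ and $n(n-2)^2/8$ for even $n$, which gives $\Delta(n)$.
\end{proof}

The three constructions are taken from~\cite{FHK,FMOV}; we verify them for completeness.

\begin{construction}[$D_1$-free]\label{c1}
Choose a point $o$ that is very close to the centre of $\Omega_n$ and lies on no chord, and take all triangles containing $o$. No two are tangent. Direct every chord so that $o$ is on its left. The outdegrees differ by at most one, and the cyclic triangles are exactly those containing $o$. Hence the system has size $\Delta(n)$.
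\end{construction}

An \emph{arc} of length $j$ is a set $\{v_i,v_{i+1},\dots,v_{i+j}\}$; it is \emph{short} if $j<n/2$. The vertex sets of two separated triangles lie in disjoint arcs, whose lengths add up to at most $n-2$. The vertex sets of two touching triangles lie in two arcs, one starting where the other ends, whose lengths add up to at most $n-1$.

Put $m=\lfloor n/2\rfloor$, and let $\mathcal C$ consist of the triangles containing the centre, possibly on their boundary. None of these has its vertices in a short arc. For odd $n$, $\mathcal C$ is the system in Construction~\ref{c1}. For even $n$, it has $m-1$ further triangles on each of the $m$ diameters, so $|\mathcal C|=\Delta(n)+m(m-1)$.

Let $r=\lceil n/2\rceil-1$, let $A_i=\{v_i,\dots,v_{i+r}\}$, and let $\mathcal B_i$ consist of the $r-1$ triangles $v_iv_jv_{i+r}$ with $i<j<i+r$. The only short arc containing the vertices of such a triangle is $A_i$. In particular, the families $\mathcal C,\mathcal B_0,\dots,\mathcal B_{n-1}$ are pairwise disjoint.

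\begin{construction}[$S_1$-free]
For even $n$, take $\mathcal C$. Any two arcs containing its triangles have total length at least $n$, so no two triangles touch. For odd $n$, we have $r=m$, and we take $\mathcal C\cup\mathcal B_0\cup\dots\cup\mathcal B_{m-1}$. Both arcs of a touching pair would have length $m$, and so would be among $A_0,\dots,A_{m-1}$. But none of these arcs starts where another ends. In both cases the size is $\Delta(n)+m(m-1)=\Delta(n)+\lfloor \frac n2\rfloor\lfloor\frac{n-2}2\rfloor$.
\end{construction}

\begin{construction}[$M_1$-free]
For odd $n$, take $\mathcal C\cup\mathcal B_0\cup\dots\cup\mathcal B_{n-1}$. Any two arcs containing its triangles have total length at least $n-1$, so no two triangles are separated. For even $n$, we have $r=m-1$, and we take $\mathcal C\cup\mathcal B_0\cup\dots\cup\mathcal B_{m-1}$. Both arcs of a separated pair would have length $m-1$, and so would be among $A_0,\dots,A_{m-1}$. But all of these arcs contain $v_{m-1}$. The sizes are $\Delta(n)+n(m-1)$ and $\Delta(n)+m(m-1)+m(m-2)$ respectively, and each equals $\Delta(n)+n(n-3)/2$.
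\end{construction}

\section{Proof of Theorem~\ref{main}: tangent triangles, $D_1$}\label{sec:D}

For the rest of the proof, $G$ is the graph on $P$ whose edges are the common sides of tangent pairs in $\TT$. Suppose that the edges of $G$ have been directed. An edge of $G$ \emph{rejects} the triangles of $\TT$ that have it as a side and lie to its right.

\begin{lemma}\label{reject}
If an orientation of $G$ rejects $R$ triangles, then $|\TT|\le\Delta(n)+R$.
\end{lemma}

\begin{proof}
Direct each pair outside $G$ so that all triangles of $\TT$ having it as a side lie to its left. This completes $G$ to a tournament. A triangle of $\TT$ that is not rejected lies to the left of all three of its sides, so it is cyclic. Now apply Lemma~\ref{tour}.
\end{proof}

If $\TT$ is $D_1$-free, then $G$ has no edges, and (a) follows. The other parts rest on the next lemma.

\begin{lemma}\label{tail}
Every edge $e$ of $G$ has an endpoint $x$ with the following properties, where $\rho(e)$ denotes the closed ray from $x$ through the other endpoint.
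\begin{enumerate}
\item[\rm (1)] A line that meets every triangle of $\TT$ with side $e$ also meets $\rho(e)$.
\item[\rm (2)] A line that meets each of these triangles outside $\{x\}$ also meets $\rho(e)\setminus\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two triangles of $\TT$ on opposite sides of $e$. Their union is a quadrilateral with diagonal $e$. Its interior angles add up to $2\pi$, so at some endpoint $x$ of $e$ the interior angle is less than $\pi$. Let $K$ be the closed cone with apex $x$ spanned by this angle. Then $K$ contains both triangles, $K\cap\ell(e)=\rho(e)$, and both $K$ and $K\setminus\{x\}$ are convex. A segment joining a point of one triangle to a point of the other meets $\ell(e)$. It lies in $K$, and it lies in $K\setminus\{x\}$ if neither of its ends is $x$. This gives (1) and (2).
\end{proof}

For each edge of $G$ we fix one such endpoint and call it the \emph{tail}. The other endpoint is the \emph{head}.

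\section{Proof of Theorem~\ref{main}: touching triangles, $S_1$}\label{sec:S}

Let $\TT$ be $S_1$-free, and put $k=\lfloor (n-2)/2\rfloor$. We use one consequence of the hypothesis:
\begin{equation}\label{split}
\text{if $xy\in G$, $yuv\in\TT$ and $x\notin\{u,v\}$, then $\ell(xy)$ separates $u$ from $v$.}
\end{equation}
Indeed, if $u$ and $v$ were on the same side of $\ell(xy)$, then a triangle of $\TT$ on the other side of $xy$ would meet $yuv$ only in $y$.

\begin{lemma}\label{forest}
Every tail has degree one in $G$. Hence $G$ is a union of vertex-disjoint stars.
\end{lemma}

\begin{proof}
Let $x$ be the tail of $xy$, and let $xz\in G$. Every triangle of $\TT$ with vertex $x$ meets $\ell(xz)$ outside $\{x\}$: either $z$ is one of its vertices, or \eqref{split} applies. By Lemma~\ref{tail}(2), the lines $\ell(xz)$ and $\ell(xy)$ have a second common point, so $z=y$.
\end{proof}

\begin{lemma}\label{star}
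A component of $G$ with $s\ge1$ edges can be directed so that its edges reject at most $k$ triangles if $s\le2$, and at most $k+1$ triangles if $s\ge3$.
\end{lemma}

\begin{proof}
Let $y$ be the centre of the star and $X$ its set of $s$ leaves. As in~\cite{FMOV}, we first note that
\begin{equation}\label{one}
\text{for $v\in P\setminus\{y\}$, each side of $\ell(yv)$ contains at most one $x\in X$ with $yvx\in\TT$.}
\end{equation}
If $x$ and $x'$ were two such leaves, with $\angle vyx<\angle vyx'$, then $\ell(x'y)$ would not separate $v$ from $x$, contrary to~\eqref{split}.

Let $\mathcal H$ be the set of triangles of $\TT$ with a side in the star. If $v\notin X\cup\{y\}$, then $yv\notin G$, so by~\eqref{one} the point $v$ is a vertex of at most one triangle of $\mathcal H$. This accounts for at most $n-1-s$ triangles. The others have the form $yxx'$ with $x,x'\in X$. By~\eqref{one} each leaf is in at most two of them, so there are at most $s$; if $s\le2$, there are at most $s-1$. Thus $|\mathcal H|\le n-1$, and $|\mathcal H|\le n-2$ if $s\le2$.

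Now colour the leaves red and blue, and call a triangle $yxx'\in\mathcal H$ \emph{exceptional} if $x$ and $x'$ are leaves of the same colour. If $s\le2$, give the leaves distinct colours, so that no triangle is exceptional. If $s\ge3$, colour one leaf $x_0$ red, and colour the other leaves according to their side of $\ell(x_0y)$. By~\eqref{split} an exceptional triangle has $x_0$ as a vertex, so by~\eqref{one} there is at most one.

Consider the orientation $\text{red}\to y\to\text{blue}$ and its reverse. The sides of a non-exceptional triangle of $\mathcal H$ that belong to the star form a directed path with one or two edges. The triangle lies to the left of the whole path or to the right of the whole path, so exactly one of the two orientations rejects it. The two numbers of rejected triangles therefore add up to at most $n-2$ if $s\le2$, and to at most $n$ if $s\ge3$. Take the smaller one.
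\end{proof}

If $s\ge3$, then $n\ge4$ and so $k+1\le2k$. Hence in all cases a component with $t$ vertices rejects at most $k\lfloor t/2\rfloor$ triangles. Summing over the components gives $R\le k\lfloor n/2\rfloor$, and Lemma~\ref{reject} yields (b). \qed

\section{Proof of Theorem~\ref{main}: separated triangles, $M_1$}\label{sec:M}

Let $\TT$ be $M_1$-free, and let $f\in G$. A triangle of $\TT$ lying strictly on one side of $\ell(f)$ would be disjoint from a triangle of $\TT$ on the other side of $f$. Together with Lemma~\ref{tail}(1), this shows that
\begin{equation}\label{trans}
\text{for every $f\in G$, the line $\ell(f)$ meets every triangle of $\TT$ and every ray $\rho(e)$, $e\in G$.}
\end{equation}

\subsection{General position.}

Direct each edge of $G$ from its tail to its head. For $v\in P$, let $G_v$ be the set of edges $x\to y$ for which $xyv$ is a triangle of $\TT$ rejected by $x\to y$.

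\begin{lemma}\label{link}
For every $v\in P$ we have $|G_v|\le 2(n-1)$.
\end{lemma}

\begin{proof}
Among the edges of $G_v$ with a given tail $x$, mark the edge $x\to y$ for which $\angle vxy$ is largest. Among those with a given head $y$, mark the edge $x\to y$ for which $\angle vyx$ is smallest. At most $2(n-1)$ edges are marked, and we show that there are no others.

Suppose that $x\to y$ in $G_v$ is unmarked. Then $G_v$ has edges $x\to y'$ and $x'\to y$ with
\[
\angle vxy'>\angle vxy\qquad\text{and}\qquad\angle vyx'<\angle vyx .
\]
Since $v$ is to the right of all three edges, $y$ and $y'$ lie on the same side of $\ell(vx)$, and $x$ and $x'$ lie on the same side of $\ell(vy)$. Let $U$ be the open half-plane bounded by $\ell(xy)$ that contains $v$. The two inequalities now give:
\begin{enumerate}
\item[(i)] $v$ and $y$ lie strictly on the same side of $\ell(xy')$;
\item[(ii)] $y'\notin U$, so the ray $\rho(xy')$ misses $U$;
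\item[(iii)] $x'\in U$.
\end{enumerate}
By~\eqref{trans}, the line $\ell(xy')$ meets the triangle $x'yv$. By (i), it meets the side $x'y$ in a point $z\ne y$, and $z$ is the only common point of $\ell(xy')$ and $\ell(x'y)$. By (iii) we have $z\in U$. So by (ii) the line $\ell(x'y)$ misses $\rho(xy')$, contradicting~\eqref{trans}.
\end{proof}

Therefore $R\le\sum_{v\in P}|G_v|\le2n(n-1)$, and Lemma~\ref{reject} yields (c). \qed

\subsection{Convex position.}

Let $P=\Omega_n$. By~\eqref{trans}, no two edges of $G$ are parallel. Chords $v_iv_j$ with the same value of $i+j$ modulo $n$ are parallel, so $G$ has at most $n$ edges. (This way of counting is due to Kupitz; see~\cite{KP}.) Direct each edge of $G$ so that it has no more points on its right than on its left.

If $n$ is odd, each edge rejects at most $(n-3)/2$ triangles. If $n$ is even, each edge rejects at most $(n-4)/2$ triangles, except that each of the $n/2$ diameters may reject one more. In both cases $R\le n(n-3)/2$, and Lemma~\ref{reject} yields (d). This completes the proof of Theorem~\ref{main}. \qed

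\section{Concluding Remarks}\label{sec:rem}

$\bullet$ The triangles that are not rejected form a $D_1$-free system. So we have also recovered the two removal theorems of~\cite{FMOV}: to make a system $D_1$-free, it suffices to delete $\lfloor \frac n2\rfloor\lfloor\frac{n-2}2\rfloor$ triangles if it is $S_1$-free, and $2n(n-1)$ triangles if it is $M_1$-free. That paper also describes extremal families and treats five configurations with quadratic extremal function. Those results are not addressed here.

\medskip\noindent
$\bullet$ It is conjectured in~\cite{FMOV} that the bound in (d) holds without convexity. We have not proved this. The proof of (d) does not extend as it stands, because $G$ may have quadratically many edges. To see this, take $\Omega_q$ for an odd $q\ge5$ and a set $Y$ of $n-q$ generic points very close to its centre. Let $\TT$ consist of the triangles $xx'y$ where $xx'$ is a longest diagonal of $\Omega_q$ and $y\in Y$. The longest diagonals pairwise intersect, so $\TT$ is $M_1$-free. Each $y\in Y$ lies between the two longest diagonals at each $x\in\Omega_q$, so all $q(n-q)$ segments $xy$ belong to $G$.

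\begin{thebibliography}{99}
\small

\bibitem{ADMOS} B. Aronov, V. Dujmovi\'c, P. Morin, A. Ooms, L. F. Schultz Xavier da Silveira, More Tur\'an-type theorems for triangles in convex point sets, Electron. J. Combin. 26, P1.8, 2019.

\bibitem{Brass} P. Bra{\ss}, Tur\'an-type extremal problems for convex geometric hypergraphs, Towards a Theory of Geometric Graphs, Contemp. Math. 342, 25--33, 2004.

\bibitem{FHK} P. Frankl, A. Holmsen, A. Kupavskii, Intersection theorems for triangles, arXiv:2009.14560, 2020.

\bibitem{FMOV} Z. F\"uredi, D. Mubayi, J. O'Neill, J. Verstra\"ete, Extremal problems for pairs of triangles, J. Combin. Theory Ser. B 155, 83--110, 2022. Theorem numbers refer to arXiv:2010.11100.

\bibitem{HP} H. Hopf, E. Pannwitz, Aufgabe Nr. 167, Jahresber. Deutsch. Math.-Verein. 43, 114, 1934.

\bibitem{KP} C. Keller, M. A. Perles, On convex geometric graphs with no $k+1$ pairwise disjoint edges, Graphs Combin. 32, 2497--2514, 2016.

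\bibitem{KB} M. G. Kendall, B. Babington Smith, On the method of paired comparisons, Biometrika 31, 324--345, 1940.

\bibitem{Pach} J. Pach, The beginnings of geometric graph theory, Erd\H{o}s Centennial, Bolyai Soc. Math. Stud. 25, 465--484, 2013.

\bibitem{Valtr} P. Valtr, On geometric graphs with no $k$ pairwise parallel edges, Discrete Comput. Geom. 19, 461--469, 1998.

\end{thebibliography}
\end{document}
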